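\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\d{\delta}
\def\s{\sigma}
\def\e{\varepsilon}
\def\U{\mathcal U}
\def\O{\mathcal O}
\def\C{\mathcal C}
\def\p{\mathfrak p}
\def\Z{\mathbb Z}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\SU{\operatorname{SU}}
\def\Cb{\operatorname{Cb}}
\def\Fix{\operatorname{Fix}}
\def\Frac{\operatorname{Frac}}
\def\sep{\mathrm{sep}}
\def\alg{\mathrm{alg}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Zilber's dichotomy in characteristic $p$]{Zilber's dichotomy for differential-difference fields of characteristic $p>0$}
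\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Zilber's dichotomy for definable sets in DCF$_p$A: a minimal type lying in a definable set of finite SU-rank is one-based or nonorthogonal to a Frobenius-twisted fixed field. For SCF$_{p,1}$A, the corresponding theory of a Hasse--Schmidt derivation commuting with an automorphism, we prove the dichotomy for all minimal types. Neither result assumes finite transcendence degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the geometry of minimal types (types of SU-rank one) in fields of characteristic $p>0$ with a derivation and a commuting automorphism. Ino and Le\'on S\'anchez \cite{ILS} proved that these fields have a model companion, DCF$_p$A, whose completions are simple. The basic structural question about such a theory is whether it satisfies \emph{Zilber's dichotomy}: is every minimal type one-based, or else nonorthogonal to one of an explicit list of fields? The diophantine applications of differential fields and of difference fields rest on statements of this kind \cite{Hr,Sc}.

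\smallskip

The dichotomy is known in the following neighbouring theories.
\begin{enumerate}
\item[(i)] In characteristic zero, it holds in DCF$_0$ \cite{HS}, in ACFA$_0$ \cite{CH} and in DCF$_0$A \cite{Bu}. Pillay and Ziegler \cite{PZ} gave a direct proof, using jet spaces, for types of finite transcendence degree.
\smallskip
\item[(ii)] It holds in ACFA$_p$, by Chatzidakis, Hrushovski and Peterzil \cite{CHP}.
\smallskip
\item[(iii)] It holds in separably closed fields of finite degree of imperfection, by Hrushovski \cite{Hr} for thin types and by Delon \cite{De} in general.
\end{enumerate}
We know of no such result in characteristic $p$ with both operators present. The jet space argument meets two obstacles there. Minimal types can have infinite transcendence degree, as they already do in separably closed fields \cite{CW}, and the correspondences between them can be inseparable.

\smallskip

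There are two theories to consider. One is DCF$_p$A. In the other, the derivation is replaced by an iterative Hasse--Schmidt derivation. This gives the theory SCF$_{p,1}$A of separably closed fields of degree of imperfection one with a generic automorphism, introduced by Chatzidakis \cite{Ch01}. In a saturated model $\U$ of either theory, put
$$k=\bigcap_{r}\U^{p^r},\qquad \Fix_{n,m}=\{x\in\U:\s^n(x)=x^{p^m}\},$$
where $n\geq1$ and $m\in\Z$ are coprime. Thus $\Fix_{1,0}=\Fix(\s)$. For $m\ne0$ the field $\Fix_{n,m}$ is perfect, and so lies in $k$.

\begin{thmA}
Let $q=\tp(a/K)$ be a minimal type over a model $K$ of $\mathrm{DCF}_p\mathrm A$, and suppose that $q$ is not one-based.
\begin{enumerate}
\item The field $L=\acl(Ka)$ is relatively perfect over $K$; that is, $L=KL^p$.
\item If $q$ contains a formula of finite SU-rank, then $q$ is nonorthogonal to $\Fix_{n,m}$ for some $m\neq0$.
\end{enumerate}
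\end{thmA}

\begin{thmB}
Every minimal type over a model of $\mathrm{SCF}_{p,1}\mathrm A$ is either one-based or nonorthogonal to one of the fields $k\cap\Fix_{n,m}$.
\end{thmB}

In particular, the dichotomy holds for every definable set of SU-rank one in DCF$_p$A. Part (1) of Theorem~A applies to all minimal types. It says that non-modular geometry occurs only where the derivation is already determined by the field structure and by its values on $K$.

\smallskip

Our task is to deal with infinite transcendence degree; once finiteness is obtained we appeal to (ii) and to the thin case of (iii). For Theorem~A we attach, in the spirit of \cite{PZ}, a linear map on differential forms to a failure of one-basedness. We control this map by a Dieudonn\'e--Manin argument over pseudo-differential operators, or by the Cartier operator. For Theorem~B we use a form of purity of the branch locus: a failure of one-basedness forces some Taylor expansion to have a pole along a divisor. If that divisor is neither periodic under $\s$ nor stable under the Hasse--Schmidt derivation, the pole produces an element of infinite rank. Purity of ramification has been used before in Zilber's restricted trichotomy \cite{Ca}, and our use of Lucas' theorem is modelled on the order sequences of St\"ohr and Voloch \cite{SV}.

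\smallskip

Section 2 contains preliminaries, and Section 3 the reductions to (ii) and (iii). In Section 4 we study differential forms in DCF$_p$A, and in Section 5 poles of Taylor expansions in SCF$_{p,1}$A. Both theorems are proved in Section 6.

\smallskip

We do not obtain the dichotomy for every minimal type of DCF$_p$A. What remains open is the case of relatively perfect types that contain no formula of finite rank. We also leave open the extension of Theorem~B to degree of imperfection greater than one.

\medskip

\noindent{\bf Conventions.} Types are in the field sort. A formula has finite SU-rank if all complete types containing it do. ``Free'' means algebraically independent, while ``independent'' refers to forking. We write $F(x)_\s$ for $F(\s^jx:j\in\Z)$.

\section{Some preliminary results}

Let $\U$ be a sufficiently saturated model of DCF$_p$A or of SCF$_{p,1}$A, and let $K$ be a small elementary submodel.

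In the second theory we name a $p$-basis $t\in K$ with $\s(t)=t$. One exists: if $t_0$ is any $p$-basis and $t=\sum_{i<p}u_i^pt_0^i$, then $\s(t)=t$ is a linear difference system in the $u_i$. Let $D=(D_n)_{n\geq0}$ be the iterative Hasse--Schmidt derivation with respect to $t$. It commutes with $\s$, its field of constants is $k$, and $D_n$ is $\U^{p^m}$-linear for $n<p^m$. If $x=\sum_{i<p^m}t^ix_i^{p^m}$, we call the $x_i$ the \emph{components of level $m$} of $x$. They are interalgebraic with $(D_nx)_{n<p^m}$ over $\mathbb F_p(t)$.

Call a subfield of $\U$ \emph{closed} if it contains $K$, is relatively algebraically closed in $\U$, and is stable under $\s^{\pm1}$ and under $\d$ (respectively $D$). In DCF$_p$A this says that it is a separably closed, differentially perfect, inversive differential-difference field containing $K$. In both theories $\U$ is a regular extension of every closed field.

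\begin{fact}[{\cite{CP}, \cite[\S7]{ILS}, \cite{Ch01}}]\label{basic}
The smallest closed field containing a set $A$ is $\cl A:=\acl(KA)$. Isomorphisms over $K$ between closed fields are elementary. The theory of $\U$ is simple, and closed fields are independent exactly when they are independent in the stable reduct without $\s$.
\end{fact}

\begin{lemma}\label{comp}
If closed fields $L_1,L_2$ are independent over $K$, then they are linearly disjoint over $K$, and $\cl{L_1L_2}=(L_1L_2)^{\sep}$.
\end{lemma}
\begin{proof}
In the reduct, the type of $L_1$ over $L_2$ is finitely satisfiable in $K$. This gives linear disjointness. It remains to see that $\U$ is separable over $L_1L_2$. In SCF$_{p,1}$A this holds because $t$ is a $p$-basis of $L_1L_2$.

In DCF$_p$A, let $S_0$ be a $p$-basis of $K$, and $S_i$ a $p$-basis of $L_i$ over $K$. The set $S_0\cup S_1$ is $p$-independent in $\U$. Suppose an element of $S_2$ were $p$-dependent in $\U$ on $S_0\cup S_1$ and the rest of $S_2$. Finite satisfiability would let us replace the elements of $S_1$ by elements of $K$, contradicting the separability of $\U/L_2$. So $S_0\cup S_1\cup S_2$ is $p$-independent in $\U$, as required.
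\end{proof}

\begin{lemma}\label{fixed}
If $L\subseteq\cl{\Fix(\s)}$ is closed, then $L=(K\cdot(L\cap\Fix(\s)))^{\sep}$.
\end{lemma}
\begin{proof}
Recall that $\Fix(\s)$ is linearly disjoint from any difference subfield of $\U$ over their intersection. Put $P=K\cdot\Fix(\s)$. We claim that $\U/P$ is separable.

In SCF$_{p,1}$A, $t$ is a $p$-basis of $P$. In DCF$_p$A, a $p$-basis of $\Fix(\s)$ is $p$-independent in $\U$, by linear disjointness from $\U^p$. A $p$-basis of $K$ over $K\cap\Fix(\s)$ is $p$-independent over $\Fix(\s)$ in $\U$, since $K\prec\U$. The union of these two sets generates $P$ over $P^p$, which proves the claim.

Hence $\cl{\Fix(\s)}=P^{\sep}$. The lemma follows, as $L$ and $P$ are linearly disjoint over $K\cdot(L\cap\Fix(\s))$.
\end{proof}

From now on $q$ is a minimal type over $K$. A \emph{$q$-tuple} is a finite tuple of realisations of $q$, and a \emph{basis} is a maximal independent subtuple. If $a_1,\dots,a_r$ is a basis of $b$, then Lemma~\ref{comp} gives
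\begin{equation}\label{tensor}
\cl b=\Frac\big(\cl{a_1}\otimes_K\cdots\otimes_K\cl{a_r}\big)^{\sep}.
\end{equation}
In particular, if $q$-tuples $c,c'$ are independent over $\cl b$, then $\cl{bc}$ and $\cl{bc'}$ are linearly disjoint over $\cl b$.

Recall that $q$ is \emph{one-based} if $\Cb(c/M)$ is bounded over $Kc$ for every $q$-tuple $c$ and every model $M\supseteq K$. Failure of one-basedness is inherited by nonforking extensions and by interalgebraic types \cite{Wa}.

\begin{lemma}\label{config}
Suppose $q$ is not one-based. Then there are $q$-tuples $b,c,c'$ such that:
\begin{enumerate}
\item $c$ and $c'$ have the same type over $\cl b$ and are independent over $\cl b$, and $\SU(b/Kcc')<\SU(b/Kc)$;
\item for some finite tuple $u$ from $\cl c$, the field of definition of the Zariski locus of $u$ over $\cl b$ contains an element $e\notin\cl c$.
\end{enumerate}
\end{lemma}
\begin{proof}
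Take a Morley sequence $(c_i)$ in a type over $M$ that witnesses the failure of one-basedness. For large $N$ we have $\SU(c_N/Kc_{<N})=\SU(c_N/M)$. Put $b=c_{<N}$, $c=c_N$ and $c'=c_{N+1}$. Then $c,c'$ are conjugate and independent over $\cl b$. If $\SU(b/Kcc')=\SU(b/Kc)$, then $\SU(c'/Kc)=\SU(c'/Kbc)=\SU(c'/Mc)$, so $\Cb(c'/M)$ is bounded over $Kc$. As $\Cb(c'/M)$ and $\Cb(c/M)$ are interbounded over $K$, this is a contradiction.

If (2) fails, then $\cl c$ is free from $\cl b$ over $E_0=\cl b\cap\cl c$. By conjugacy, so is $\cl{c'}$. Since $\cl{c'}$ is free from $\cl{bc}$ over $\cl b$, it is free from $\cl{bc}$ over $E_0\subseteq\cl c$. By \eqref{tensor}, a basis of $b$ over $c$ then remains independent over $cc'$. This contradicts (1).
\end{proof}

An element $z$ is \emph{$\s$-algebraic} over a closed field $F$ if $F(z)_\s$ has finite transcendence degree over $F$. In SCF$_{p,1}$A, it is \emph{thin} over $F$ if $F(D_nz:n\geq0)$ has finite transcendence degree over $F$. We call $q$ $\s$-algebraic, or thin, if all elements of $\cl a$ are so over $K$, where $a\models q$.

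\begin{lemma}\label{pass}
Let $b,c$ be $q$-tuples and $z\in\cl{bc}\setminus\cl b$. There are a model $K'\supseteq\cl b$ and $a\models q$, with $a$ not algebraic over $K'$, such that $\acl(K'a)=\acl(K'z)$. If $z$ is $\s$-algebraic (respectively thin) over $\cl b$, then $q$ is $\s$-algebraic (respectively thin).
\end{lemma}
\begin{proof}
Choose a subtuple $c_0$ and an entry $a$ of $c$ with $z\in\cl{bc_0a}\setminus\cl{bc_0}$. Take $K'$ independent from $a$ over $\cl{bc_0}$.

The thin elements over $K'$ clearly form a closed field. So do the $\s$-algebraic elements. Indeed, let $w=(x,\dots,\s^Nx)$ and let $s$ be a separating transcendence basis of $K'(w)/K'$. Then $\d w$ lies in $K'(w,\d s)$, and $D_nw$ lies in $K'(w,D_1s,\dots,D_ns)$. When $x$ is $\s$-algebraic, the transcendence degrees of these fields are bounded independently of $N$.

The last assertion follows, since $\cl a$ is free from $K'$ over $K$.
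\end{proof}

In this situation we may replace $K$ by $K'$ and $q$ by $\tp(z/K')$. We call this \emph{passing to $z$}. The new type is minimal and nonorthogonal to $q$, and it is not one-based if $q$ is not.

\section{Two reductions to known dichotomies}

We will use the following results. The first is the weak canonical base property.

\begin{fact}[{\cite[\S1]{Ch12}, \cite{PW}}]\label{wcbp}
In a simple theory, let $u$ have finite SU-rank over $K$ and let $E\supseteq K$. Then $\tp(\Cb(u/E)/Ku)$ is analysable in the minimal types that are not one-based.
\end{fact}

\begin{fact}\label{known}
\begin{enumerate}
\item \cite{CHP} In $\mathrm{ACFA}_p$, a minimal type that is not one-based is nonorthogonal to one of the fields $\Fix_{n,m}$, and these fields have SU-rank one.
\item \cite{Hr} In $\mathrm{SCF}_{p,1}$, a thin minimal type that is not one-based is nonorthogonal to the generic type of $k$.
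\end{enumerate}
\end{fact}

To apply (1), we embed $(\U^{\alg},\s)$ in a saturated model of ACFA$_p$. The next lemma brings the conclusion back into $\U$.

\begin{lemma}\label{descent}
Work in $\mathrm{ACFA}_p$ over an algebraically closed inversive difference field $F$. Suppose that $\tp(e/F)$ is nonorthogonal to $\Fix_{n,m}$. If $\bar e$ is a long enough tuple of independent realisations of the quantifier-free type of $e$ over $F$, then $F(\bar e)_\s$ contains an element of $\Fix_{n,m}\setminus F$.
\end{lemma}
\begin{proof}
The isomorphism type of $F(\bar e)_\s$ over $F$ depends only on the length of $\bar e$, so it is enough to treat one such tuple. There are a model $F'\supseteq F$, independent from $e$ over $F$, and $w\in\Fix_{n,m}$ in $\acl(F'e)\setminus F'$. Let $(e_i,w_i)$ be a Morley sequence in $\tp(ew/F')$. For large $N$, the element $w_N$ is algebraic over $Fe_{\leq N}w_{<N}$ but not over $Fw_{<N}$.

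Put $\bar e=e_{\leq N}$. Then some finite tuple $\bar w$ from $\Fix_{n,m}$ is not free from $F(\bar e)_\s$ over $F$. The field of definition of the locus of $\bar w$ over the perfect closure of $F(\bar e)_\s$ lies in $\Fix_{n,m}$, but not in $F$. Take a suitable $p$-power of one of its elements.
\end{proof}

\begin{proposition}\label{reduce}
Suppose $q$ is not one-based.
\begin{enumerate}
\item If $q$ is $\s$-algebraic, we can pass to an element of some $\Fix_{n,m}$.
\item If $\U\models\mathrm{SCF}_{p,1}\mathrm A$ and $q$ is thin, we can pass to an element of $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $b,c,u,e$ as in Lemma~\ref{config}. Let $b_1,b_2,\dots$ be independent conjugates of $b$ over $\cl c$, and let $e_i$ be the corresponding conjugates of $e$.

(1) In ACFA$_p$, the tuple $u$ has finite rank over $K$, and $e$ is algebraic over $\Cb(u/\cl b)$. By Fact~\ref{wcbp}, the nonalgebraic type of $e$ over $\cl c^{\alg}$ is nonorthogonal to a minimal type that is not one-based, hence to some $\Fix_{n,m}$. Apply Lemma~\ref{descent} to the $e_i$ and take a $p$-power. This gives an element of $\Fix_{n,m}$ in $\cl{cb_1\dots b_N}\setminus\cl c$, for some $N$.

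(2) Work in SCF$_{p,1}$, where $u$ and $e$ are thin and so have finite rank. By Fact~\ref{wcbp}, $\tp(e/\cl c)$ is nonorthogonal to a minimal type that is not one-based. That type is thin, so it is nonorthogonal to $k$. Hence, for some $N$, the Morley sequence $e_1,\dots,e_N$ forks over $\cl c$ with a tuple $\bar w$ from $k$.

The $D$-field $L=\cl{cb_1\dots b_N}$ is linearly disjoint from the constants $k$ over $L\cap k$. If $L\cap k\subseteq\cl c$, then $\bar w$ is free from $L$ over $\cl c$, and so independent from it. Thus $L\cap k\not\subseteq\cl c$.
\end{proof}

\section{Differential forms in DCF$_p$A}

In this section $\U\models\mathrm{DCF}_p\mathrm A$. Our goal is Theorem~\ref{forms}, which is part (1) of Theorem~A.

For a closed field $L$, write $\Omega_L=\Omega_{L/K}$. Since $\U/L$ is separable, $\Omega_L\otimes_L\U$ embeds in $\Omega_\U$. The operators $\d$ and $\s$ act on these spaces and commute, where $\d(f\,dx)=\d f\,dx+f\,d\d x$. A form killed by $\d$ is \emph{horizontal}. For a $q$-tuple $b$, let $\Omega(b)=\Omega_{\cl b}\otimes\U\subseteq\Omega_\U$. By \eqref{tensor}, if $a_1,\dots,a_r$ is a basis of $b$, then
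\begin{equation}\label{sum}
\Omega(b)=\Omega(a_1)\oplus\cdots\oplus\Omega(a_r).
\end{equation}

Call $x$ \emph{$\d$-transcendental} if the $\d^ix$ are algebraically independent over $K$, and \emph{$\d$-algebraic} otherwise. Call it \emph{$\d\s$-transcendental} if the $\d^i\s^jx$ are algebraically independent over $K$.

\begin{lemma}\label{deltafacts}
\begin{enumerate}
\item If $x$ is $\d$-transcendental, the forms $d\d^ix$ are linearly independent in $\Omega_\U$.
\item If $x$ is $\d\s$-transcendental, or is $\d$-transcendental and fixed by $\s$, then $\SU(x/K)$ is infinite.
\item $x$ is $\d$-algebraic if and only if $K(\d^ix:i\geq0)$ is a finitely generated field extension of $K$. The $\d$-algebraic elements form a separably closed field.
\end{enumerate}
\end{lemma}
\begin{proof}
A differential field generated over $K$ by differentially independent elements is differentially perfect \cite[\S II.9]{Ko}, so $\U$ is separable over it. This gives (1). In (2), it shows that $\cl{\d^rx}$ is the separable closure of $K(\d^i\s^jx:i\geq r,\,j\in\Z)$, and these fields strictly decrease with $r$.

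For (3), take a relation $G(x,\dots,\d^Nx)=0$ over $K$ of least degree. As $\U/K$ is separable, some partial derivative of $G$ is nonzero, and by minimality it does not vanish at this point. Let $n$ be the largest index for which this happens. The later variables occur in $G$ only through their $p$-th powers, which are constants. Differentiating shows that $K(x,\dots,\d^nx,(\d^{n+1}x)^p,\dots,(\d^Nx)^p)$ is $\d$-stable. The remaining assertions are immediate.
\end{proof}

Suppose that $q$ is not one-based, and take $b,c,c'$ as in Lemma~\ref{config}. Put $E=\cl b$, and let $g$ be an automorphism of $\U$ over $E$ with $g(c)=c'$. Let $b^*$ be a basis of $b$ over $c$. Restricting the projection $\Omega(bc)=\Omega(b^*)\oplus\Omega(c)\to\Omega(b^*)$ gives a map
$$\theta:\Omega(b)\to\Omega(b^*).$$
It is $\U$-linear, commutes with $\d$ and $\s$, and is defined over $\cl{bc}$. Let $\theta'=g\theta g^{-1}$ be the corresponding map for $c'$.

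\begin{lemma}\label{slope}
For some entry $a$ of $b^*$, the image of $\theta-\theta'$ projects onto $\Omega(a)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{config}(1), some entry $a$ of $b^*$ is algebraic over $K$, $c$, $c'$ and the tuple $b^{**}$ of remaining entries. So any $\omega\in\Omega(a)$ can be written as $\eta+\eta'+\zeta$, with $\eta\in\Omega(c)$, $\eta'\in\Omega(c')$ and $\zeta\in\Omega(b^{**})$. By \eqref{sum}, $\eta'$ lies in $\Omega(bc)\cap\Omega(bc')=\Omega(b)$. Now $\theta\eta'=\omega-\zeta$ and $\theta'\eta'=0$.
\end{proof}

\subsection{On $\d$-transcendental types}

For an inversive differential-difference field $F$, let $\Psi_F=F((\d^{-1}))$ be the skew field of pseudo-differential operators. It is complete for the absolute value given by the order, with $|\d|>1$. It contains the Ore domain $F[\d]$, and $\s$ acts on it coefficientwise. Write $\O_F$ for its valuation ring. A \emph{$\s$-module} is a finite-dimensional left $\Psi_F$-space with a $\s$-semilinear bijection. We need a piece of Dieudonn\'e--Manin theory, and we include the proof since $\Psi_F$ is not commutative.

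\begin{lemma}\label{lattice}
A simple $\s$-module $S$ contains an $\O_F$-lattice $\Lambda$ with $\s^n\Lambda=\d^m\Lambda$, for some $n\geq1$ and $m\in\Z$.
\end{lemma}
\begin{proof}
Take $v\neq0$ in $S$ and let $r=\dim S$. Then $v,\dots,\s^{r-1}v$ is a basis, and $\s^rv=\sum_{i<r}c_i\s^iv$ with $c_0\ne0$. Put $\rho=\max|c_i|^{1/(r-i)}$ and $\|\sum_{i<r}x_i\s^iv\|=\max|x_i|\rho^i$. Then $\|\s w\|\leq\rho\|w\|$ for all $w$. Choose $n,m$ with $\rho^n=|\d^m|$. The map $\tau=\d^{-m}\s^n$ preserves the unit ball $\Lambda$.

Apply Fitting's lemma to each $\Lambda/\d^{-j}\Lambda$ and take the limit. This gives $\Lambda=\Lambda_1\oplus\Lambda_0$, where $\tau$ is bijective on $\Lambda_1$, and $\Lambda_0$ lies in the $\s$-submodule
$$S_0=\{w:\rho^{-j}\|\s^jw\|\to0\}.$$
It suffices to show that $v\notin S_0$, since then $S_0=0$ by simplicity.

If $v\in S_0$, then for large $j$ we have $\s^jv=\sum_{i<r}x_i\s^iv$ with $|x_i|\rho^i<\rho^j$. In $\Psi_F[X;\s]$, the polynomial $X^j-\sum x_iX^i$ is then a multiple of $X^r-\sum c_iX^i$. Consider the difference between the highest and lowest degrees of the dominant terms for the Gauss norm with $|X|=\rho$. This quantity is additive on products. It is zero for the first polynomial and positive for the second, a contradiction.
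\end{proof}

\begin{proposition}\label{trans}
If $q$ is not one-based and $a\models q$, then every element of $\cl a$ is $\d$-algebraic.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{deltafacts}(1), $\Omega(a)$ is not a torsion $\U[\d]$-module. By Lemma~\ref{slope}, there is $y\in E$ such that $(\theta-\theta')(dy)$ is not torsion.

\medskip
\noindent{\bf Claim.} The type $q$ is $\s$-algebraic.
\begin{proof}[Proof of Claim]
No element $x\in E$ is $\d\s$-transcendental, by Lemma~\ref{deltafacts}(2). As $E/K$ is separable, the forms $d\d^i\s^jx$ are therefore linearly dependent. So every finitely generated $E[\d,\s^{\pm1}]$-submodule of $\Omega_E$ becomes a $\s$-module after applying $\Psi_E\otimes_{E[\d]}-$.

Let $M$ be the $\s$-module obtained in this way from the submodule generated by $dy$. Let $N$ be obtained from a finitely generated submodule whose $\U$-span contains $\theta(dy)$ and $\theta'(dy)$. Then $\theta$ and $\theta'$ induce maps $\Psi_\U\otimes M\to\Psi_\U\otimes N$ that commute with $\s$, and these maps are distinct.

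Take composition series $(M_i)$ of $M$ and $(N_j)$ of $N$. Choose $i$ least such that $\theta-\theta'$ is nonzero on $M_i$. Then choose $j$ least such that it maps $M_i$ into $\Psi_\U\otimes N_j$. It induces a nonzero map from $M_i/M_{i-1}$ to $N_j/N_{j-1}$, after extension of scalars.

By Lemma~\ref{lattice}, these two quotients have bases $v$ and $v'$, written as columns, such that for a common $n$
$$\s^nv=A\,\d^mv,\qquad\s^nv'=A'\,\d^{m'}v',$$
with $A,A'$ invertible over $\O_E$. In these bases the induced map has matrix $Y=Z-g(Z)$. Here $Z$ is a block of the matrix of $\theta$, so its entries lie in $\Psi_{\cl{bc}}$. Commutation with $\s^n$ reads
$$\s^n(Y)\,A'\,\d^{m'}=A\,\d^m\,Y.$$
Comparing orders gives $m=m'$. Comparing leading coefficients gives $\s^n(Y_0)A_0'=A_0Y_0$, with $A_0,A_0'$ invertible over $E$. So the entries of $Y_0$ are $\s$-algebraic over $E$.

A nonzero entry of $Y_0$ has the form $z-g(z)$, with $z\in\cl{bc}\setminus E$. This $z$ is $\s$-algebraic over $\cl{bc'}$, hence over $E$ by freeness. Apply Lemma~\ref{pass}.
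\end{proof}

By Proposition~\ref{reduce}(1), we may pass to an element $z\in\Fix_{n,m}$. The field $\cl z$ still contains a $\d$-transcendental element, since $\cl a$ is free from the new base. Put $F=\cl z\cap\Fix_{n,m}$.

We have $\cl z=(KF)^{\sep}$. For $m=0$ this is Lemma~\ref{fixed}. For $m\neq0$ it holds because $F$ is perfect, which makes $KF$ differentially perfect. Moreover every element of $F$ is $\d$-algebraic: by Lemma~\ref{deltafacts}(2) if $m=0$, and because it is a constant if $m\ne0$. This contradicts Lemma~\ref{deltafacts}(3).
\end{proof}

\subsection{On $\d$-algebraic types}

We recall the relative Cartier operator \cite[\S7]{Ka}. For $L$ a closed field, or $L=\U$, put $\Omega_L^{(p)}=\Omega_L\otimes_{L,\mathrm{Fr}}KL^p$. There is a $KL^p$-linear map $\C$ from the closed forms in $\Omega_L$ to $\Omega_L^{(p)}$. It is natural in $L$, its kernel consists of the exact forms, and $\C(x^{p-1}dx)=dx\otimes1$.

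Suppose $dx_1,\dots,dx_r$ are linearly independent and $\omega=\sum f_i\,dx_i$ is closed. Then each $df_i$ is in the span of the $dx_j$, so $f_i\in KL^p(x_1,\dots,x_r)$. Consequently $\C\omega$ lies in the span of the $dx_i\otimes1$.

\begin{theorem}\label{forms}
If $q$ is not one-based and $a\models q$, then $\Omega_{\cl a}=0$. Equivalently, $\cl a=K\cl a^p$.
\end{theorem}
\begin{proof}
Suppose $\Omega_{\cl a}\neq0$. By Proposition~\ref{trans} and Lemma~\ref{deltafacts}(3), $\cl a$ is a union of $\d$-subfields that are finitely generated over $K$ as fields. The same holds for $\cl b$, for any $q$-tuple $b$.

The pregeometry of $q$ has a circuit $a_0,a_1,\dots,a_n$ with $n\geq2$. Otherwise, in Lemma~\ref{config}, an entry of $b$ that is algebraic over an entry of $c'$ is also algebraic over the corresponding entry of $c$, and we get $\SU(b/Kcc')=\SU(b/Kc)$. By \eqref{sum}, each of the projections
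\begin{equation}\label{proj}
\Omega(a_0)\subseteq\Omega(a_1)\oplus\cdots\oplus\Omega(a_n)\longrightarrow\Omega(a_i)
\end{equation}
is an isomorphism of $\d$-modules, defined over $\cl{a_1\dots a_n}$.

\medskip
\noindent{\bf Claim 1.} After extending the base, $\Omega_{\cl a}$ is spanned by horizontal forms.
\begin{proof}[Proof of Claim 1]
Let $K'$ be a model that contains $Ka_1\dots a_{n-1}$ and is independent from $a_0$ over $K$. Put $L'=\acl(K'a_0)$, so that $a_n$ lies in $L'$. The module $\Omega_{\cl{a_1}}$ is a union of finite-dimensional $\d$-modules. Each of them has a horizontal basis over the differentially closed field $K'$. By \eqref{proj}, the module $\Omega_{L'/K'}=\Omega_{\cl{a_0}}\otimes L'$ is spanned by horizontal forms. It is nonzero. Replace $q$ by $\tp(a_0/K')$.
\end{proof}

We work over the new base, with a new circuit and new $b,c,c',\theta,\theta'$. For any $q$-tuple $b_0$, the horizontal elements of $\Omega(b_0)$ are the $\U^p$-linear combinations of horizontal elements of $\Omega_{\cl{b_0}}$.

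\medskip
\noindent{\bf Claim 2.} All these horizontal forms are closed, and $\C$ is injective on them.
\begin{proof}[Proof of Claim 2]
If $\omega\in\Omega(b_0)$ is horizontal, then $d\omega\in\bigwedge^2\Omega(b_0)$, because $d$ kills $\U^p$. Let $\omega\in\Omega(a_0)$ be horizontal. Write $\omega=\sum\omega_i$, with $\omega_i\in\Omega(a_i)$ horizontal. Then $d\omega=\sum d\omega_i$ has zero component in $\Omega(a_1)\otimes\Omega(a_2)$. But $\bigwedge^2\Omega(a_0)\to\Omega(a_1)\otimes\Omega(a_2)$ is injective, being antisymmetrisation followed by isomorphisms \eqref{proj}. So $d\omega=0$. By conjugacy and \eqref{sum}, the same holds for all $q$-tuples.

Suppose now that $df$ is horizontal. Then $d\d f=0$, so $\d f\in K\U^p$. The derivation is surjective on $K$, hence on $K\U^p=K\otimes_{K^p}\U^p$. Therefore $f\in K\U^p+\ker\d=K\U^p$, and $df=0$.
\end{proof}

We now show that $\theta$ is defined over $E=\cl b$. Let $L_0\subseteq E$ be a $\d$-subfield, finitely generated over $K$ as a field, and let $V\subseteq\Omega_E$ be the $E$-span of $dL_0$. This is a finite-dimensional submodule of a trivial $\d$-module, so it has a horizontal basis $\omega_1,\dots,\omega_r$. As $V$ is spanned by exact forms,
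$$\C\omega_i=\sum_l\gamma_{il}\,(\omega_l\otimes1)\qquad\text{with }\gamma_{il}\in KE^p.$$
Let $(\eta_j)$ be a horizontal basis of $\Omega_E$. Write $\theta\omega_i=\sum_jz_{ij}\eta_j$, where $z_{ij}\in\U^p$ and almost all $z_{ij}$ are zero.

The operator $\C$ respects the decomposition of a horizontal form in $\Omega(b^*)\oplus\Omega(c)$. Hence $\C\theta\omega_i=(\theta\otimes1)\C\omega_i$; that is,
$$\sum_jz_{ij}\,\C\eta_j=\sum_{l,j}z_{lj}^p\,\gamma_{il}\,(\eta_j\otimes1)\qquad\text{in }\ \Omega_E^{(p)}\otimes_{E^p}\U^p.$$
By Claim 2, the $\C\eta_j\in\Omega_E^{(p)}$ are linearly independent over $E^p$. Extending them to a basis and comparing coefficients, we see that each $z_{ij}$ is an $E^p$-linear combination of $p$-th powers of entries of $z=(z_{ij})$. So $E(z)=E(z^p)$. This extension is finitely generated, hence separably algebraic, and so $z$ lies in $E$.

The spaces $V$ exhaust $\Omega_E$. Thus $\theta$ is defined over $E$, and $\theta=\theta'$. This contradicts Lemma~\ref{slope}.
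\end{proof}

\section{Poles of Taylor expansions in SCF$_{p,1}$A}

In this section $\U\models\mathrm{SCF}_{p,1}\mathrm A$ and $q$ is not one-based. Our goal is Theorem~\ref{poles}.

Take $b,c,u,e$ as in Lemma~\ref{config}, and put $E=\cl b$ and $F=\cl{bc}$. Choose automorphisms $g_1,\dots,g_N$ of $\U$ over $E$ such that the tuples $c_i=g_i(c)$ are independent over $E$. The $g_i(u)$ are independent generic points of the locus of $u$ over $E$. So for $N$ large, $e$ is algebraic over the field they generate.

Put $F_i=g_i(F)$. The ring generated by the $F_i$ is $F_1\otimes_E\cdots\otimes_EF_N$. The maps $g_i^{-1}$ define a homomorphism $\mu$ from this ring to $F$, which commutes with $\s$. Let $B$ be the localisation at $\ker\mu$, and $Q=\Frac B$. Then $B$ is stable under $\s^{\pm1}$ and $D$, and $B=\bigoplus_{i<p}t^iB^p$.

Let $a_1,\dots,a_r$ be a basis of $c_1\dots c_N$ over $K$, and put
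$$A=\cl{a_1}\otimes_K\cdots\otimes_K\cl{a_r}\subseteq B,\qquad E'=E\cap\cl{a_1\dots a_r}.$$
Thus $E'$ is a closed field inside $B$, and its elements are separably algebraic over $\Frac A$. The point of the construction is that
\begin{equation}\label{blow}
e\in E',\qquad\mu(A)\subseteq\cl c,\qquad\mu(e)=e\text{ is transcendental over }\cl c.
\end{equation}

\subsection{On divisors}

A \emph{divisor} is a height one prime of $B$. Although $B$ need not be Noetherian, its divisors behave well.

\begin{lemma}\label{divisors}
For each divisor $\p$, the ring $B_\p$ is a valuation ring of rank one. Moreover $B=\bigcap_\p B_\p$, and each nonzero element of $B$ lies in only finitely many divisors.
\end{lemma}
\begin{proof}
Replacing the $F_i$ by finitely generated subextensions of $E$, which are separable, exhibits $B$ as a directed union of regular local rings $B_j$. The transition maps are faithfully flat. By going-down, a divisor of $B$ contracts to primes of height at most one. So $B_\p$ is a directed union of discrete valuation rings, and it has dimension one.

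Let $f\in Q\setminus B$, and write $f=f_1/f_2$ with $f_1,f_2$ coprime in some $B_j$. Take a prime factor $h$ of $f_2$, and a prime $\p$ of $B$ lying over $hB_j$ and minimal over $hB$. By going-down, $\p$ contracts in each larger $B_{j'}$ to a prime minimal over $h$. So $\p$ is a divisor, and $f\notin B_\p$.

Finally, a finitely generated field extension is a separably generated extension followed by a purely inseparable one. Hence $B_j\to B_{j'}$ factors as an essentially smooth local map followed by a map inducing a homeomorphism on spectra. The first map preserves the order of an element. So the number of height one primes of $B_{j'}$ containing a nonzero $f\in B_j$ is at most the order of $f$ in $B_j$. The same bound then holds in $B$.
\end{proof}

\begin{lemma}\label{invariant}
If some divisor is periodic under $\s$, then $q$ is $\s$-algebraic. If some divisor is $D$-stable, then $q$ is thin.
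\end{lemma}
\begin{proof}
Let $\kappa$ be the residue field of a divisor $\p$. The fields $F_i$ embed in $\kappa$. Their images are not free over $E$, since they are regular extensions of $E$ and $\p\neq0$. Choose $i$ such that $F_i$ is not free from the compositum $R\subseteq\kappa$ of the others.

As $\p$ has height one, passing to $\kappa$ lowers transcendence degrees by at most one. So if $G\subseteq F_i$ is finitely generated over $E$ and not free from $R$, then $F_i$ is free from $R$ over $G$. Let $H$ be the smallest algebraically closed subfield of $F_i^{\alg}$ that contains $E$ and over which $F_i$ is free from $R$. It follows that $H$ has finite, positive transcendence degree over $E$. Take $z\in(H\cap F_i)\setminus E$.

If $\s^n\p=\p$, then $\s^n$ acts on $\kappa$ and preserves $F_i$ and $R$. So it preserves $H$, and $z$ is $\s$-algebraic over $E$.

If $\p$ is $D$-stable, then $D$ acts on $\kappa$. Since $D_1t=1$, we have $t\notin\kappa^p$, so $\kappa/F_i$ is regular. The ideal of algebraic relations of $R$ over $F_i$ is thus geometrically prime and $D$-stable. Its field of definition is $D$-stable, as one sees by differentiating a reduced echelon basis. That field generates $H$ over $E$ up to algebraic closure, so $z$ is thin over $E$.

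In both cases Lemma~\ref{pass} applies.
\end{proof}

\begin{lemma}\label{dvr}
If a divisor $\p$ is not $D$-stable, then $B_\p$ is a discrete valuation ring with a uniformiser $\pi$ such that $D_1\pi=1$.
\end{lemma}
\begin{proof}
Put $\O=B_\p$, with valuation $v$ and value group $\Gamma$. We have $\O=\bigoplus_{i<p}t^i\O^p$. If $\Gamma=p\Gamma$, then for every $m$ the maximal ideal is generated by $p^m$-th powers, and so it is $D$-stable. Hence there is $w\in Q$ with $v(w)\notin p\Gamma$.

Write $t=\sum_{i<p}f_i^pw^i$ with $f_i\in Q$. The nonzero terms have distinct values modulo $p\Gamma$. So $f_0\in\O$, and $\pi=t-f_0^p$ has positive value outside $p\Gamma$. Clearly $D_1\pi=1$.

Since $\O=\bigoplus_{i<p}\pi^i\O^p$, every $\gamma\in\Gamma$ with $0<\gamma<v(\pi)$ lies in $p\Gamma$. For such a $\gamma$, both $\gamma$ and $v(\pi)-\gamma$ would lie in $p\Gamma$, which is impossible. So $\pi$ is a uniformiser.
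\end{proof}

\subsection{On Taylor expansions}

A \emph{chart} is a subring $M=M_1\otimes_K\cdots\otimes_KM_r$ of $A$, where each $M_i\subseteq\cl{a_i}$ is a finitely generated field extension of $K$. For a ring $\O$ with $M\subseteq\O\subseteq Q$, let $\O[[M]]$ be the completion of $\O\otimes_KM$ along the kernel $I$ of the multiplication map to $\O$. Let $s$ be a union of separating transcendence bases of the $M_i$. Then $\O[[M]]$ is the power series ring $\O[[\e]]$ in the variables $\e=1\otimes s-s\otimes1$.

The map $f\mapsto1\otimes f$ sends $M$ into $M[[\e]]$. It extends uniquely to a homomorphism $\alpha_M$ from the separable closure of $\Frac M$ in $Q$ to $Q[[\e]]$, such that $\alpha_M(f)$ has constant term $f$. This is the Taylor expansion of $f$.

\begin{definition}
An element $f\in E'$ is \emph{regular} at a divisor $\p$ if, for some chart $M$, the expansion $\alpha_M(f)$ is defined and lies in $B_\p[[M]]$. The same then holds for all larger charts.
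\end{definition}

Given $f\in E'$, choose a chart $M$ and $\Phi\in M[X]$ with $\Phi(f)=0$ and $\Phi'(f)\neq0$. Hensel's lemma gives
\begin{equation}\label{hensel}
\Phi'(f)\notin\p\quad\Longrightarrow\quad\alpha_M(f)\in B_\p[[M]].
\end{equation}
So $f$ is regular at all but finitely many divisors. Note also that $f$ is regular at $\p$ if and only if $\s f$ is regular at $\s\p$.

For each $m$, every chart lies in one that is stable under the $D_l$ with $l<p^m$. For such a chart, these $D_l$ act on $B_\p\otimes_KM$ by the Leibniz rule and preserve the powers of $I$. They commute with $\alpha_M$: this is clear on $M$, and extends to separably algebraic elements by uniqueness.

\begin{lemma}\label{regfield}
The elements of $E'$ that are regular at $\p$ form a $D$-stable field $P\supseteq K$, relatively algebraically closed in $\U$. In particular $\U/P$ is separable.
\end{lemma}
\begin{proof}
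Nonzero elements of $E'$ are units of $B$. Hence $P$ is a field, and by Hensel's lemma it is closed under separably algebraic elements. If $\alpha_M(f)^p$ has coefficients in $B_\p$, then so does $\alpha_M(f)$. Thus $P$ is relatively algebraically closed in $E'$, and so in $\U$. It is $D$-stable by the previous paragraph. It therefore contains the components of its elements, so $t$ is a $p$-basis of $P$.
\end{proof}

The next statement is our form of purity.

\begin{proposition}\label{purity}
There is a divisor at which $e$ is not regular.
\end{proposition}
\begin{proof}
Suppose not, and choose $M$ and $\Phi$ for $e$ as above. By \eqref{hensel} and Lemma~\ref{divisors}, after enlarging $M$ we have $\alpha_M(e)\in B_\p[[\e]]$ for all $\p$ at once. Hence $\alpha_M(e)\in B[[\e]]$, and we may apply $\mu$ to its coefficients.

By \eqref{blow}, $\mu\alpha_M$ maps $M$ into $\cl c[[\e]]$. It is injective on $K[s]$, since $s\mapsto\mu(s)+\e$. So it is injective on the domain $M$, which is algebraic over $K[s]$. Therefore $\mu\alpha_M(e)$ is a root of a nonzero polynomial over $\cl c[[\e]]$, namely the image of $\Phi$.

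The constant term of this root is $e$, which is transcendental over $\cl c$. Applying automorphisms of $\U^{\alg}$ over $\cl c$ produces infinitely many roots in the domain $\U^{\alg}[[\e]]$, a contradiction.
\end{proof}

\begin{proposition}\label{free}
Suppose the divisor $\p$ is not $D$-stable. Let $P$ be its field of regular elements, and let $x\in E'\setminus P$. Then, for some $j$, the elements $D_{p^jn}x$ $(n\geq0)$ are algebraically independent over $P$.
\end{proposition}
\begin{proof}
Put $\O=B_\p$ and take $\pi$ as in Lemma~\ref{dvr}. Choose $\Phi$ for $x$ as above, and $j$ with $p^j\geq v(\Phi'(x))$, where $v(\pi)=1$. Write $x_i=D_{p^ji}x$.

Suppose $G(x_0,\dots,x_{n'})=0$ is a nontrivial relation over $P$ of least degree. As $\U/P$ is separable, the elements
$$\gamma_i=\frac{\partial G}{\partial X_i}(x_0,\dots,x_{n'})\in E'$$
are not all zero. Let $n$ be largest with $\gamma_n\neq0$. All the $\gamma_i$ lie in $\O$, and $\gamma_n$ is a unit.

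Choose $m$ with $p^m>p^jn'$, and a chart $M$ that is stable under the $D_l$ with $l<p^m$. Take it so large that $\Phi\in M[X]$ and the expansions of the coefficients of $G$ lie in $\O[[\e]]$. Let $\nu\geq1$ be the least degree in which $\alpha_M(x)$ has a coefficient outside $\O$. We work modulo terms of degree greater than $\nu$. Let $V=I^\nu/I^{\nu+1}$, the free $\O$-module of forms of degree $\nu$ in $\e$. Write
$$\alpha_M(x)=y+w,\qquad y\in\O[[\e]],\quad w\in V\otimes_\O Q,\quad w\notin V.$$

Apply $\alpha_M$ to $\Phi(x)=0$. Since $w$ is killed by $\e$ and $w^2=0$, we find that $\Phi'(x)w\in V$. So $w=\pi^{-h}w_0$, with $w_0\in V\setminus\pi V$ and $1\leq h\leq p^j$. This bound on $h$ does not depend on the chart.

Next, $\alpha_M(x_i)=D_{p^ji}y+D_{p^ji}w$, and the first summand has coefficients in $\O$. Applying $\alpha_M$ to the relation $G$ gives, in the same way,
\begin{equation}\label{integral}
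\sum_{i\leq n}\gamma_i\,D_{p^ji}w\in V.
\end{equation}
On the other hand, since $D_1\pi=1$, the Leibniz rule gives
$$D_lw\equiv\binom{-h}{l}\pi^{-h-l}w_0\pmod{\pi^{-h-l+1}V}\qquad\text{for }l<p^m.$$
As $1\leq h\leq p^j$, all $p$-adic digits of $-h$ from position $j$ onwards equal $p-1$. By Lucas' theorem, $\binom{-h}{p^jn}$ is nonzero modulo $p$. So the sum in \eqref{integral} has a pole of order exactly $h+p^jn>0$, a contradiction.
\end{proof}

\begin{theorem}\label{poles}
Let $q$ be a minimal type over a model of $\mathrm{SCF}_{p,1}\mathrm A$ that is not one-based. Then $q$ is $\s$-algebraic or thin. If $q$ is realised in $\Fix(\s)$, then it is thin.
\end{theorem}
\begin{proof}
By Proposition~\ref{purity} there is a divisor $\p$ whose field $P$ of regular elements is not all of $E'$. By Lemma~\ref{invariant}, it is enough to derive a contradiction when $\p$ is not $D$-stable and one of the following holds:
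\begin{enumerate}
\item[(a)] $\p$ is not periodic under $\s$;
\item[(b)] $q$ is realised in $\Fix(\s)$.
\end{enumerate}

In case (a), take $x\in E'\setminus P$. The divisors $\s^{-l}\p$ are distinct, so $\s^lx\in P$ for all but finitely many $l\in\Z$. Replacing $x$ by a shift, we may assume that $\s^lx\in P$ for all $l<0$. Put $J=\Z$. In case (b), Lemmas~\ref{fixed} and~\ref{regfield} give $x\in E'\setminus P$ with $\s x=x$. Put $J=\{0\}$.

In both cases, Proposition~\ref{free} and its shifts by $\s$ show that the elements
$$D_{p^jn}\s^lx\qquad(n\geq0,\ l\in J)$$
are algebraically independent over $K$.

Let $x_i$ now denote the components of level $j$ of $x$, so $x=\sum_{i<p^j}t^ix_i^{p^j}$. Then
$$D_{p^jn}\s^lx=\sum_it^i\,(D_n\s^lx_i)^{p^j}.$$
So the polynomials $y_{n,l}(T)=\sum_iT^iD_n\s^lx_i\in E'[T]$ take algebraically independent values over $K^{\alg}$ at $T=t^{1/p^j}$. Hence they are algebraically independent over $K(T)$: given a relation, clear denominators, divide by the largest possible power of $T-t^{1/p^j}$, and specialise.

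By saturation, there is $\xi\in k\cap\Fix(\s)$ transcendental over $E'$. Put $y=\sum_i\xi^ix_i$. The elements $D_n\s^ly=y_{n,l}(\xi)$, for $n\geq0$ and $l\in J$, are algebraically independent over $K(\xi)$. In case (b) we also have $\s y=y$. Equivalently, for every $m$, the components of level $m$ of the $\s^ly$, for $l\in J$, are algebraically independent over $K(\xi)$.

Put $y_0=y$, and let $y_{i+1}$ be the first component of level one of $y_i$. The other components of $y_i$ are not algebraic over $\cl{\xi y_{i+1}}$. So the fields $\cl{\xi y_i}$ strictly decrease, and $\SU(y/K\xi)$ is infinite. This is impossible, since $y\in\cl{\xi b}$.
\end{proof}

\section{The dichotomy theorems}

We need one further construction for Theorem~A.

\begin{lemma}\label{envelope}
Let $\U\models\mathrm{DCF}_p\mathrm A$. Let $R$ be a small inversive difference field extension of $K$, separable over $K$, and let $S$ be a $p$-basis of $R$ over $K$. There is a difference field embedding $\iota:R\to\U$ over $K$ such that $\iota(S)$ is differentially independent over $K$.
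\end{lemma}
\begin{proof}
Let $R'$ be the polynomial ring over $R$ in new variables $\d^is$, for $s\in S$ and $i\geq1$. A derivation on $R$ extending that of $K$ may be prescribed arbitrarily on $S$, and is determined by those values. So $R'$ has a derivation with $\d(\d^is)=\d^{i+1}s$. For the same reason, every $K$-homomorphism from $R$ to a differential $K$-algebra extends uniquely to a differential homomorphism on $R'$. By this universal property, $\s$ extends to a differential automorphism of $R'$.

As DCF$_p$A is the model companion of differential-difference fields of characteristic $p$ \cite{ILS}, the field $\Frac R'$ embeds in $\U$ over $K$.
\end{proof}

In particular, every linear difference system $\s(X)=AX$, with $A$ invertible over $K$, has a fundamental matrix in $\U$, and hence in $K$. So a finite-dimensional $\s$-stable $K$-subspace of $\U$ has a basis of fixed elements.

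\begin{proposition}\label{definable}
Let $q=\tp(a/K)$ be a minimal type in $\mathrm{DCF}_p\mathrm A$ with $\cl a=K\cl a^p$. Suppose $q$ contains a formula $\varphi$ of finite SU-rank. Then $q$ is $\s$-algebraic, and it is not realised in $\Fix(\s)$.
\end{proposition}
\begin{proof}
Put $L=\cl a$. Every $y\in L$ can be written as $\sum k_iu_i^p$, with $u_i\in L$ and with $k_i\in K$ linearly independent over $K^p$, hence over $\U^p$. Choose such an expression of least length and put $\lambda(y)=(u_i)$. Extend $\lambda$ to tuples entrywise. The $K$-span of $\lambda(y)$ depends only on $y$. If $y$ is fixed by $\s$, this span is $\s$-stable, so we may and do choose $\lambda(y)$ to be fixed.

Let $R_m=(K(\lambda^m(a))_\s)^{\sep}\subseteq L$. Then $R_m\subseteq KR_{m+1}^p$. The union $R$ of the $R_m$ satisfies $R=KR^p$. It is therefore $\d$-stable and differentially perfect, so it is closed and equals $L$.

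By Fact~\ref{basic}, the quantifier-free type of $L$ over $K$ implies its complete type. By compactness, there are a quantifier-free formula $\psi(x,x')$ over $K$ that implies $\varphi(x)$, and a tuple $a'$ from $L$ such that $\psi(a,a')$ holds. Choose $m$ with $a,a'$ in $KR_m^p$.

Let $\iota:R_m\to\U$ be any difference field embedding over $K$. It commutes with $\d$ on $KR_m^p$, where $\d$ is determined by its values on $K$. So $\iota(a)$ satisfies $\varphi$. Moreover $\iota(\lambda^m(a))$ is definable over $K\iota(a)$. Hence all elements of $\iota(R_m)$ have finite SU-rank over $K$.

Suppose $q$ is not $\s$-algebraic. Then $a$, and so $\lambda^m(a)$, has an entry that is not $\s$-algebraic. By \cite[Lemma 2.1]{Ch01}, a finitely generated separable difference field extension is separable over the difference field generated by some $\s$-transcendence basis. Passing to the inversive and separable closures, we obtain $x\in R_m$ such that the $\s^jx$, $j\in\Z$, belong to a $p$-basis of $R_m$ over $K$. By Lemma~\ref{envelope}, we can choose $\iota$ with $\iota(x)$ $\d\s$-transcendental.

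Suppose instead that $a$ is fixed by $\s$. Then $R_m=K(\lambda^m(a))^{\sep}$ has a nonempty separating transcendence basis of fixed elements. We can then choose $\iota$ so that $\iota(R_m)$ contains a fixed $\d$-transcendental element.

Both cases contradict Lemma~\ref{deltafacts}(2).
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) is Theorem~\ref{forms}. For (2), the type $q$ is $\s$-algebraic by (1) and Proposition~\ref{definable}. By Proposition~\ref{reduce}(1) we can pass to an element $z\in\Fix_{n,m}$. The new type is not one-based. It contains a formula of finite SU-rank, since $z$ is algebraic over the new base and a realisation of $q$. Applying (1) and Proposition~\ref{definable} to it shows that $z\notin\Fix(\s)$. So $m\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose $q$ is not one-based. By Theorem~\ref{poles} it is $\s$-algebraic or thin. If it is thin, we pass to an element $z\in k$ by Proposition~\ref{reduce}(2). Then $\cl z$ is algebraic over $K(z)_\s$. This $z$ is $\s$-algebraic, since otherwise $K\subsetneq\cl{\s z-z}\subsetneq\cl z$. So in either case $q$ is $\s$-algebraic, and by Proposition~\ref{reduce}(1) we may assume that it is realised in some $\Fix_{n,m}$. If $m\neq0$ we are done.

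Suppose $m=0$. Then $q$ is thin by Theorem~\ref{poles}, and we pass once more to an element $z\in k$. Over the new base $K$, the field $K(z)_\s^{\alg}$ contains an element of $\Fix(\s)$ that is transcendental over $K$.

The field $k_0=k\cap K$ is algebraically closed and inversive, and $k$ is free from $K$ over $k_0$. Hence, in ACFA$_p$, the type of $z$ over $k_0$ is nonorthogonal to $\Fix(\s)$. Apply Lemma~\ref{descent} to a tuple $\bar z$ of independent conjugates of $z$ over $K$. It gives an element of $\Fix(\s)$ in $k_0(\bar z)_\s\setminus k_0$. This element lies in $k\cap\Fix(\s)$ and in $\cl{\bar z}\setminus K$, so we can pass to it.
\end{proof}

We finish with a consequence for the types that are out of reach of finite-dimensional methods.

\begin{corollary}
Let $\tp(a/K)$ be a minimal type over a model, either in $\mathrm{SCF}_{p,1}\mathrm A$, or in $\mathrm{DCF}_p\mathrm A$ and containing a formula of finite SU-rank. If $\acl(Ka)$ has infinite transcendence degree over $K$, then $\tp(a/K)$ is one-based.
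\end{corollary}
\begin{proof}
Otherwise, the proofs above give a model $K'$, independent from $a$ over $K$, over which $a$ is interalgebraic with some $z\in k\cap\Fix_{n,m}$. The field $\acl(K'z)$ is algebraic over $K'(z,\s z,\dots,\s^{n-1}z)$. As $\acl(Ka)$ is free from $K'$ over $K$, its transcendence degree over $K$ is at most $n$.
\end{proof}

\end{document}
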